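\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ba}{\backslash}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\BMS}{\mathrm{BMS}}
\newcommand{\yg}{\mathfrak Y_\Ga}
\newcommand{\dg}{D_\Ga^\star}
\newcommand{\pc}{P^\circ}
\newcommand{\lc}{L^\circ}
\newcommand{\oi}{\mathrm i}

\begin{document}

\title[Ergodic decompositions: a short proof]{A short proof of the ergodic decompositions of geometric measures on Anosov homogeneous spaces}
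\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a Zariski dense Anosov subgroup of a connected semisimple real algebraic group $G$, relative to a minimal parabolic subgroup $P=MAN$. Lee and Oh proved that the $N$-ergodic components of a Burger-Roblin measure on $\Ga\ba G$, and the $A$-ergodic components of a Bowen-Margulis-Sullivan measure, are its restrictions to the $\pc$-minimal subsets. We give a short proof of both statements. We deduce them from one proposition on equivariant Borel maps, which rests on Lusin's theorem and the hyperbolicity of $\Ga$. The $NM$- and $AM$-ergodicity of these measures, which earlier proofs take as input, come out as corollaries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be the identity component of the group of real points of a semisimple algebraic group over $\mathbb R$, and assume that $G$ is not compact. Let $P=MAN$ be a minimal parabolic subgroup. Here $N$ is its unipotent radical, $A$ is the identity component of a maximal split torus, and $M$ is compact and centralizes $A$. We write $\pc$ for the identity component of $P$.

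For convex cocompact subgroups $\Ga$ of rank one groups, the ergodicity of horospherical actions on $\Ga\ba G$ is due to Burger, Roblin and Winter (\cite{Bu}, \cite{Ro}, \cite{Wi}). For Anosov subgroups in any rank, Lee and Oh showed in \cite{LO1} that the Burger-Roblin measures are $NM$-ergodic. Building on this, they found the $N$-ergodic components in \cite{LO2}, along with the $A$-ergodic components of the Bowen-Margulis-Sullivan measures. Kim \cite{Ki} carried their method over to hypertransverse subgroups, and Choi and Kim \cite{CK} use these decompositions in their classification of $N$-invariant Radon measures. The purpose of this paper is to give a short proof of the main theorem of \cite{LO2} which does not depend on these works.

\medskip

Let $\F=G/P$, and let $\F^{(2)}$ be the open $G$-orbit in $\F\times\F$. A Zariski dense discrete subgroup $\Ga<G$ is \emph{Anosov} if it is word hyperbolic and there is a continuous equivariant embedding $\partial\Ga\to\F$ taking pairs of distinct points into $\F^{(2)}$ (\cite{La}, \cite{GW}). Let $\La\subset \F$ be the limit set of $\Ga$.

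Let $\dg$ be the set of linear forms on $\fa=\op{Lie}A$ which dominate the growth indicator function of $\Ga$ and agree with it at some interior point of the limit cone. Each $\psi\in\dg$ gives a Burger-Roblin measure $m_\psi^{\BR}$ and a Bowen-Margulis-Sullivan measure $m_\psi^{\BMS}$ on $\Ga\ba G$ (see subsection \ref{sub.meas}). Both are carried by
$$\E=\{[g]\in\Ga\ba G: gP\in\La\},$$
which is the disjoint union of the finite collection $\yg$ of $\pc$-minimal subsets of $\Ga\ba G$. Let $P_\Ga$ be the stabilizer in $P$ of a member of $\yg$.

\begin{theorem}[Lee-Oh \cite{LO2}]\label{main}
Let $\Ga<G$ be an Anosov subgroup and let $\psi\in\dg$. For every $\E_0\in\yg$,
\begin{enumerate}
\item the measure $m_\psi^{\BR}|_{\E_0}$ is non-zero and $N$-ergodic;
\item the measure $m_\psi^{\BMS}|_{\E_0}$ is non-zero and $A$-ergodic.
\end{enumerate}
Thus $m_\psi^{\BR}=\sum_{\E_0\in\yg}m_\psi^{\BR}|_{\E_0}$ and $m_\psi^{\BMS}=\sum_{\E_0\in\yg}m_\psi^{\BMS}|_{\E_0}$ are ergodic decompositions for $N$ and $A$ respectively. Each has $\#\yg=[P:P_\Ga]$ components, for every $\psi$.
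\end{theorem}

The two parts are proved together in section \ref{sec.erg}. Since $M$ permutes the components transitively, we recover the following known result (see \cite{LO1}).

\begin{cor}
The measure $m_\psi^{\BR}$ is $NM$-ergodic, and the measure $m_\psi^{\BMS}$ is $AM$-ergodic.
\end{cor}

\subsection*{On the proofs}
Put $L=AM$, and let $N^+$ be the horospherical subgroup opposite to $N$. To a function $f$ on $\Ga\ba G$ we attach the map $\Phi(g)=f(g\,\cdot)\in L^\infty(L)$. Proposition \ref{prop.main} says that, for a typical $g$, there is a sequence $a_j\in A$ such that the translates $\Phi(x)a_j$ converge to one limit $y$ for all typical $x\in gN^+$. The same is true of $gN$. If $f$ is $A$-invariant, it is therefore essentially $N$-invariant. If $f$ is $N$-invariant, a relation $\ga g=gh\ell n$ with $\ga\in\Ga$ and $h\ell n\in N^+LN$ gives $\Phi(g)=\Phi(gh)\ell$. Since $A$ is central in $L$, we get $y=y\ell$ in the limit. These elements $\ell$ generate a subgroup whose closure contains $AM^\circ$, and the theorem follows quickly.

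The proof in \cite{LO2} starts from the $NM$- and $AM$-ergodicity. It then uses an auxiliary flow with finite invariant measure, strong Myrberg limit points, equicontinuity of $AM$-valued Busemann functions, a differentiation theorem for virtual visual metrics, and essential values. We need none of these, and we use no ergodic theorem, shadow lemma or Morse lemma. Apart from textbook material and the basic properties of $\La$ and of the measures, the only input is Proposition \ref{prop.GR}. It is due to Guivarc'h and Raugi \cite{GR}, involves no measure theory, and is needed in \cite{LO2} as well. We include a short derivation of it from a lemma of \cite{ELO}.

Several ideas are borrowed. Comparing two asymptotic points at times when both lie in a Lusin set is a familiar variant of Hopf's argument \cite{Ho}. Corollary \ref{cor.hopf} is close to the relative metric ergodicity theorem of Bader and Furman \cite{BF}, which they prove by Lebesgue differentiation. The map $\Phi$ is the standard device behind the Mackey range of a cocycle. The principle that periods of a cocycle yield extra invariance along horospheres underlies the essential value arguments of \cite{Sc}, \cite{Co}, \cite{Ro} and \cite{LO2}. Our contribution is to obtain this invariance directly from Proposition \ref{prop.main}, in which $L$ is not required to act isometrically.

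\section{Preliminaries}\label{sec.pre}

Fix a Cartan involution $\theta$ acting by $-1$ on $\fa$, with maximal compact subgroup $K\supset M$. Put $L=AM$ and $\lc=AM^\circ$, so that $\pc=\lc N$ and $A$ is central in $L$. Let $w_0\in K$ represent the longest Weyl element, and set $\oi=-\op{Ad}_{w_0}|_{\fa}$ and $N^+=w_0Nw_0^{-1}$. For $g\in G$ write
$$g^+=gP\in\F\quad\text{and}\quad g^-=gw_0P\in\F .$$
The stabilizers of $e^+$ and $e^-$ are $LN$ and $LN^+$, and $gL\mapsto(g^+,g^-)$ identifies $G/L$ with $\F^{(2)}$. The map $h\mapsto he^+$ is a diffeomorphism from $N^+$ onto the open set $\{\xi:(\xi,e^-)\in\F^{(2)}\}$. Likewise $n\mapsto ne^-$ identifies $N$ with $\{\eta:(e^+,\eta)\in\F^{(2)}\}$. Multiplication identifies $N^+\times L\times N$ with a Zariski open subset of $G$, on which we define the \emph{Bruhat projection}
$$b:N^+LN\to L,\qquad b(h\ell n)=\ell .$$

From now on $\Ga<G$ is an Anosov subgroup. By Benoist \cite{Be}, $\La$ is the unique $\Ga$-minimal subset of $\F$. As $\Ga$ is non-elementary, $\partial\Ga$ is minimal too, so the boundary map identifies $\partial\Ga$ with $\La$. In particular,
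$$\La^{(2)}:=\{(\xi,\eta)\in\La\times\La:\xi\ne\eta\}\subset\F^{(2)}.$$
For $S\subset\La^{(2)}$ we set
$$\tilde S=\{g\in G:(g^+,g^-)\in S\}.$$

\subsection{$\pc$-minimal subsets}\label{sub.min}
The $\pc$-minimal subsets of $\Ga\ba G$ correspond to the $\Ga$-minimal subsets of the compact space $G/\pc$. Each of the latter projects onto $\La$. Hence the finitely many $M$-translates of any one of them cover the preimage of $\La$. Distinct minimal sets are disjoint, so $\yg$ is a finite partition of $\E$ on which $M$ acts transitively. In particular $\#\yg=[P:P_\Ga]$. We write $\hat\E_0$ for the preimage of $\E_0\in\yg$ in $G$.

\subsection{BMS- and BR-measures}\label{sub.meas}
For $g\in G$ and $\xi=k^+$ with $k\in K$, define $\beta_\xi(e,g)\in\fa$ by $g^{-1}k\in K\exp(-\beta_\xi(e,g))N$. Fix $\psi\in\dg$; then also $\psi\circ\oi\in\dg$. By Quint \cite{Qu}, there is a probability measure $\nu=\nu_\psi$ on $\La$ with
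$$\frac{d\ga_*\nu}{d\nu}(\xi)=e^{\psi(\beta_\xi(e,\ga))}\quad\text{for all }\ga\in\Ga .$$
Put $\nu'=\nu_{\psi\circ\oi}$. Both measures have support $\La$, by minimality. Define a measure $\omega$ on $\La^{(2)}$ by
$$d\omega(g^+,g^-)=e^{\psi(\beta_{g^+}(e,g)+\oi\beta_{g^-}(e,g))}\,d\nu(g^+)\,d\nu'(g^-).$$
The measures $m_\psi^{\BMS}$ and $m_\psi^{\BR}$ are induced by the following $\Ga$-invariant measures on $G$:
\begin{align*}
d\tilde m_\psi^{\BMS}(g)&=d\omega(g^+,g^-)\,d\ell,\\
d\tilde m_\psi^{\BR}(g)&=e^{\psi(\beta_{g^+}(e,g))+2\rho(\beta_{g^-}(e,g))}\,d\nu(g^+)\,dm_o(g^-)\,d\ell .
\end{align*}
Here $d\ell$ is Haar measure on the fibers of $G\to G/L$, $m_o$ is the $K$-invariant probability measure on $\F$, and $2\rho$ is the sum of the positive roots. We use only the following standard consequences of these formulas (see \cite{ELO}).
\begin{enumerate}
\item[(M1)] $\omega$ is a non-zero $\Ga$-invariant Radon measure on $\La^{(2)}$, equivalent to the restriction of $\nu\times\nu'$, and $\nu$ is $\Ga$-quasi-invariant.
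\item[(M2)] $\tilde m_\psi^{\BMS}$ is right $L$-invariant, and $\tilde S$ is conull for it whenever $S$ is $\omega$-conull.
\item[(M3)] $\tilde m_\psi^{\BR}$ is right $NM$-invariant and $A$-quasi-invariant, and the set $\{g:g^+\in D\}$ is conull for it whenever $\nu(D)=1$.
\end{enumerate}

\subsection{Gromov products}
Fix a word length $|\cdot|$ on $\Ga$. Let $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$, extended to $\Ga\cup\La$ as in \cite[III.H.3]{BH}. There is $\delta>0$ such that for all $x,y,z\in\Ga\cup\La$, $\ga\in\Ga$ and $\xi\in\La$,
\begin{gather}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta,\label{hyp1}\\
\bigl|(\ga|\xi)+(\ga^{-1}|\ga^{-1}\xi)-|\ga|\bigr|\le\delta.\label{hyp2}
\end{gather}
Also $(\ga|\xi)\le|\ga|$, with equality if $\ga$ lies on a geodesic ray from $e$ to $\xi$. For small $\varepsilon>0$, the function $e^{-\varepsilon(\xi|\eta)}$ is comparable to a metric defining the topology of $\La$. Hence a subset of $\La^{(2)}$ is relatively compact if and only if $(\xi|\eta)$ is bounded on it.

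\section{The Bruhat projection of $\Ga$}\label{sec.bru}

This section uses only the Zariski density of $\Ga$. The following proposition is essentially \cite[Thm.~1.9]{GR}.

\begin{prop}\label{prop.GR}
Let $g\in G$ satisfy $g^+\in\La$. Any closed subgroup $H<L$ containing $b(g^{-1}\Ga g\cap N^+LN)$ contains $\lc$.
\end{prop}

For completeness we deduce it from the next lemma, which Edwards, Lee and Oh prove by a short rescaling argument at an attracting fixed point, following Winter \cite{Wi}. See \cite{OS} for another recent treatment of non-arithmeticity results of this kind.

\begin{lemma}[{\cite[\S2]{ELO}}]\label{lem.ELO}
If an open set $U\subset\F$ meets $\La$, then $U\cap\La$ lies in no smooth submanifold of $\F$ of positive codimension.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.GR}]
After conjugating $\Ga$, we may assume $g=e$. Fix $\ga=h_0\ell n\in\Ga\cap N^+LN$. The map $\varphi(h)=b(\ga h)H\in L/H$ is defined and smooth for $h\in N^+$ near $e$. If $he^+=\ga'e^+$ with $\ga'\in\Ga$, then $\ga'\in h\,b(\ga')N$, so $b(\ga h)=b(\ga\ga')b(\ga')^{-1}\in H$. As $\Ga e^+$ is dense in $\La$, the map $\varphi$ is constant on the set of $h$ near $e$ with $he^+\in\La$. Therefore $d\varphi_e=0$: otherwise, near $e^+$, the limit set would lie in a regular level set of a coordinate of $\varphi$, contradicting Lemma \ref{lem.ELO}.

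Let $\fn^+,\mathfrak l,\fn,\fh$ be the Lie algebras of $N^+,L,N,H$, and let $p=db_e$ be the projection of $\fn^+\oplus\mathfrak l\oplus\fn$ onto $\mathfrak l$. For small $X\in\fn^+$ we have $b(\ga\exp X)=\ell\, b(\exp\op{Ad}_nX)$. So $d\varphi_e=0$ means that
$$p(\op{Ad}_nX)\in\fh\quad\text{for all }X\in\fn^+ .$$
This condition on $n$ is Zariski closed. The $N$-components $n$ of the elements of $\Ga\cap N^+LN$ are Zariski dense in $N$, so it holds for all $n\in N$. Differentiating in $n$ gives $p([\fn,\fn^+])\subset\fh$. If $X'\ne0$ lies in the root space of a positive root $\alpha$, then $[X',\theta X']\in\fa$ is a non-zero multiple of the coroot of $\alpha$. The coroots span $\fa$, and so $A\subset H$.

Thus $H=A(H\cap M)$. The compact linear group $H\cap M$ is real algebraic, so $N^+HN$ is semialgebraic. It contains the Zariski dense set $\Ga\cap N^+LN$, and therefore has the same dimension as $G$. Hence $\dim H=\dim L$.
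\end{proof}

\section{Equivariant maps along horospheres}\label{sec.main}

Let $Y$ be a separable metric space with a continuous right action of $L$. Let $B\subset\La^{(2)}$ be a $\Ga$-invariant Borel set, and let $\Phi:\tilde B\to Y$ be a Borel map satisfying
\begin{equation}\label{equiv}
\Phi(\ga g\ell)=\Phi(g)\ell\quad\text{for all }\ga\in\Ga,\ g\in\tilde B,\ \ell\in L.
\end{equation}

\begin{prop}[Main Proposition]\label{prop.main}
There is a $\Ga$-invariant Borel set $Z\subset B$ with $\omega(B-Z)=0$ and the following property. For each $g\in\tilde Z$, there exist $y\in Y$ and a sequence $a_j\in A$ such that
$$\lim_{j\to\infty}\Phi(x)a_j=y\quad\text{for all }x\in gN^+\cap\tilde Z.$$
The same statement holds with $N$ in place of $N^+$.
\end{prop}

If $\Phi$ is right $A$-invariant, then $\Phi(x)a_j=\Phi(x)$, and we obtain:

\begin{cor}\label{cor.hopf}
Suppose that $\Phi$ is right $A$-invariant. There is a $\Ga$-invariant Borel set $Z\subset B$ with $\omega(B-Z)=0$ such that $\Phi$ is constant on $gN^+\cap\tilde Z$ and on $gN\cap\tilde Z$ for every $g\in\tilde Z$.
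\end{cor}

We prove the proposition in the remainder of this section.

\subsection{Moving along geodesic rays}
Fix an enumeration of $\Ga$. For $\eta\in\La$ and $k\ge1$, let $\ga_k(\eta)$ be the first element of length $k$ which lies on a geodesic ray from $e$ to $\eta$. This is a Borel function of $\eta$, since the endpoints of the rays from $e$ through a given element form a closed set. Define $T_k:\La^{(2)}\to\La^{(2)}$ by
$$T_k(\xi,\eta)=\bigl(\ga_k(\eta)^{-1}\xi,\ \ga_k(\eta)^{-1}\eta\bigr).$$
Let $Q_0\subset\La^{(2)}$ be the closure of $\{(\xi,\eta):(\xi|\eta)\le2\delta\}$; it is compact.

\begin{lemma}\label{lem.T}
For each compact $Q\subset\La^{(2)}$ there is $c>0$ such that, for all large $k$,
\begin{enumerate}
\item $T_kQ\subset Q_0$;
\item $(\ga_k(\eta)^{-1}\xi\,|\,\ga_k(\eta)^{-1}\xi')\ge k-c$ whenever $(\xi,\eta),(\xi',\eta)\in Q$;
\item $\omega(Q\cap T_k^{-1}E)\le c\,\omega(E)$ for every Borel set $E\subset\La^{(2)}$.
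\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ bound the Gromov product on $Q$, and let $k>R+4\delta$. Take $(\xi,\eta)\in Q$ and put $\ga=\ga_k(\eta)$. Since $(\ga|\xi)\le k=(\ga|\eta)$, \eqref{hyp1} gives $(\ga|\xi)\le R+\delta$. Then \eqref{hyp2} gives
\begin{equation}\label{close}
(\ga^{-1}|\ga^{-1}\xi)\ge k-R-2\delta>2\delta\quad\text{and}\quad(\ga^{-1}|\ga^{-1}\eta)\le\delta .
\end{equation}
By \eqref{hyp1}, these force $(\ga^{-1}\xi|\ga^{-1}\eta)\le2\delta$, which is (1). The first inequality of \eqref{close}, applied to both $\xi$ and $\xi'$, gives (2) for any $c\ge R+3\delta$.

For (3), partition $Q$ into the sets $Q^\ga=\{(\xi,\eta)\in Q:\ga_k(\eta)=\ga\}$, where $|\ga|=k$. If $\ga^{-1}Q^\ga$ meets $\ga'^{-1}Q^{\ga'}$, then \eqref{close} and \eqref{hyp1} give $(\ga^{-1}|\ga'^{-1})\ge k-R-3\delta$, that is, $|\ga\ga'^{-1}|\le2R+6\delta$. So if $c$ is at least the cardinality of the ball of this radius in $\Ga$, no point lies in more than $c$ of the sets $\ga^{-1}Q^\ga$. As $\omega$ is $\Ga$-invariant,
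\[
\omega(Q\cap T_k^{-1}E)=\sum_{|\ga|=k}\omega(Q^\ga\cap\ga E)=\sum_{|\ga|=k}\omega(\ga^{-1}Q^\ga\cap E)\le c\,\omega(E).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop.main}}
We treat $N^+$. For $N$, exchange the roles of the two coordinates of $\La^{(2)}$ throughout this section.

\smallskip
\emph{Step 1: Lusin sets.}
Let $s:\La^{(2)}\to G$ be a Borel section of $g\mapsto(g^+,g^-)$. By Lusin's theorem, for each $j\ge1$ there is a compact set $C_j\subset B\cap Q_0$ on which $s$ and $\Phi\circ s$ are continuous, such that
$$E_j:=(B\cap Q_0)-C_j\quad\text{satisfies}\quad\omega(E_j)\le2^{-j}.$$
Since $\Phi(s(z)\ell)=\Phi(s(z))\ell$, the map $\Phi$ is continuous on the closed set $\tilde C_j$.

\smallskip
\emph{Step 2: contraction of $N^+$-orbits.}
As $M$ is compact, there is a compact set $W\subset G$ with $\tilde Q_0\subset WA$. Whenever $T_k(g^+,g^-)\in Q_0$, choose $a_k(g)\in A$ so that
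$$g_k:=\ga_k(g^-)^{-1}\,g\,a_k(g)\in W,$$
and for $x\in gN^+$ put $x_k:=\ga_k(g^-)^{-1}\,x\,a_k(g)$. Then $x_k=g_kh_k$ with $h_k\in N^+$. Since $x^-=g^-$, for $x\in gN^+\cap\tilde B$ we have
\begin{equation}\label{ren}
(x_k^+,x_k^-)=T_k(x^+,x^-)\quad\text{and}\quad\Phi(x_k)=\Phi(x)a_k(g).
\end{equation}

Let $Q\subset\La^{(2)}$ be compact and suppose $g,x\in\tilde Q$. By Lemma \ref{lem.T}(1) and (2), $g_k$ is defined for large $k$, and the distance between $g_ke^+$ and $g_kh_ke^+$ tends to $0$, uniformly in $g$ and $x$. Since $g_k$ stays in $W$, it follows that $h_ke^+\to e^+$, and hence $h_k\to e$, again uniformly.

Exhaust $\La^{(2)}$ by compact sets $Q_1\subset Q_2\subset\cdots$. The map $\Phi$ is uniformly continuous on compact subsets of $\tilde C_j$. So we can choose $k_1<k_2<\cdots$ such that $T_{k_j}Q_j\subset Q_0$ and
\begin{equation}\label{lusin}
d_Y\bigl(\Phi(g_{k_j}),\Phi(x_{k_j})\bigr)\le1/j
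\end{equation}
whenever $g\in\tilde Q_j$, $x\in gN^+\cap\tilde Q_j$, and both $g_{k_j}$ and $x_{k_j}$ lie in $\tilde C_j$.

\smallskip
\emph{Step 3: the set $Z$.}
We claim that $\omega$-almost every $z\in B$ satisfies:
\begin{enumerate}
\item[(a)] $T_{k_j}z\in C_j$ for all large $j$;
\item[(b)] for some $i$, we have $T_{k_j}z\in C_i$ for infinitely many $j$.
\end{enumerate}
Fix a compact set $Q\subset\La^{(2)}$. For all large $j$, Lemma \ref{lem.T} shows that $T_{k_j}(B\cap Q)\subset B\cap Q_0$ and that $\omega(Q\cap T_{k_j}^{-1}E_i)\le c\,2^{-i}$ for every $i$. Taking $i=j$, the Borel-Cantelli lemma gives (a) almost everywhere on $B\cap Q$. If $z\in B\cap Q$ fails (b), then it lies in $\liminf_j(Q\cap T_{k_j}^{-1}E_i)$ for every $i$. This set has measure at most $c\,2^{-i}$ by Fatou's lemma, and the claim follows. Let $Z$ be the set of $z\in B$ such that $\ga z$ satisfies (a) and (b) for all $\ga\in\Ga$.

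Now let $g\in\tilde Z$. By (b) and \eqref{ren}, infinitely many of the points $\Phi(g)a_{k_j}(g)=\Phi(g_{k_j})$ lie in one compact set $\Phi(W\cap\tilde C_i)$. Hence they converge to some $y\in Y$ along a subsequence. For every $x\in gN^+\cap\tilde Z$, property (a) shows that \eqref{lusin} applies for all large $j$. So $\Phi(x)a_{k_j}(g)\to y$ along the same subsequence. \qed

\section{Ergodic decompositions of BR- and BMS-measures}\label{sec.erg}

Let $f:G\to[0,1]$ be a left $\Ga$-invariant Borel function which is right invariant under $N$ or under $A$. We will show that $f$ is almost everywhere constant on each $\hat\E_0$, for $\tilde m_\psi^{\BR}$ in the first case and for $\tilde m_\psi^{\BMS}$ in the second. It is enough to consider such strictly invariant functions, by \cite[Prop.~B.5]{Zi}.

Let $Y\subset L^\infty(L)$ be the set of functions with values in $[0,1]$. It is compact and metrizable in the weak$^*$ topology. The right action $(y\ell)(u)=y(\ell u)$ of $L$ on $Y$ is continuous, because translation is continuous on $L^1(L)$. Let $Y_0\subset Y$ be the set of $\lc$-fixed points. It is closed, and it is $L$-invariant since $\lc$ is normal in $L$. Define
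$$\Phi:G\to Y,\qquad\Phi(g)(u)=f(gu).$$
This map is Borel by Fubini's theorem, and it satisfies \eqref{equiv} on all of $G$. As $L$ normalizes $N$ and $A$, it inherits the right $N$- or $A$-invariance of $f$.

In both cases there is a $\Ga$-invariant $\omega$-conull Borel set $Z_0\subset\La^{(2)}$ such that
\begin{equation}\label{Ninv}
\Phi(gn)=\Phi(g)\quad\text{whenever $n\in N$ and $g,gn\in\tilde Z_0$.}
\end{equation}
Indeed, if $f$ is $N$-invariant we take $Z_0=\La^{(2)}$, and if $f$ is $A$-invariant we take the set given by Corollary \ref{cor.hopf} for $B=\La^{(2)}$.

\subsection{Invariance under $AM^\circ$}

\begin{lemma}\label{lem.fix}
The $\Ga$-invariant Borel set
$$B=\{(g^+,g^-):g\in\tilde Z_0,\ \Phi(g)\notin Y_0\}$$
is $\omega$-null.
\end{lemma}

\begin{proof}
Suppose that $\omega(B)>0$. Apply Proposition \ref{prop.main} to $\Phi:\tilde B\to Y-Y_0$, and let $Z\subset B$ be the resulting set. The set $E=(\La^{(2)}-Z_0)\cup(B-Z)$ is null. By (M1), so is $\{(\xi,\eta)\in\La^{(2)}:(\ga\xi,\eta)\in E\}$ for each $\ga\in\Ga$. We can therefore choose $g\in\tilde Z$ with
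$$(\ga g^+,g^-)\notin E\quad\text{for all }\ga\in\Ga.$$
Let $y\in Y-Y_0$ and $a_j\in A$ be given by the proposition for this $g$.

Suppose that $\ga\in\Ga$ and $g^{-1}\ga g=h\ell n\in N^+LN$. The endpoints of $gh$ are $(\ga g^+,g^-)$, so $gh\in\tilde Z_0$. By \eqref{equiv} and \eqref{Ninv},
$$\Phi(g)=\Phi(\ga g)=\Phi(gh\ell n)=\Phi(gh)\ell .$$
In particular $\Phi(gh)\notin Y_0$. Thus $gh\in\tilde B$, and by the choice of $g$ we have $gh\in\tilde Z$. Since $\ell$ commutes with $a_j$,
$$y=\lim_{j\to\infty}\Phi(g)a_j=\lim_{j\to\infty}\Phi(gh)a_j\,\ell=y\ell .$$
So the stabilizer of $y$ is a closed subgroup of $L$ containing $b(g^{-1}\Ga g\cap N^+LN)$. By Proposition \ref{prop.GR} it contains $\lc$, which contradicts $y\notin Y_0$.
\end{proof}

\subsection{Constancy on minimal subsets}

\begin{lemma}\label{lem.const}
There is a Borel set $D\subset\La$ with $\nu(D)=1$ such that, for each $\E_0\in\yg$, the map $\Phi$ takes a single value $y_0\in Y_0$ on
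$$\{x\in\hat\E_0\cap\tilde Z_0:x^+\in D\}.$$
\end{lemma}

\begin{proof}
With $B$ as in Lemma \ref{lem.fix}, the set $B'=Z_0-B$ is $\Ga$-invariant and conull. On $\tilde B'$ the map $\Phi$ takes values in $Y_0$, so it is right $A$-invariant there. Let $Z\subset B'$ be given by Corollary \ref{cor.hopf}. By Fubini's theorem, we may choose $g\in\tilde Z$ such that
$$F=\{\xi\in\La-\{g^-\}:(\xi,g^-)\notin Z\}$$
is $\nu$-null. Put $D=\La-\Ga F$; then $\nu(D)=1$.

Let $\E_0$ be the member of $\yg$ containing $[g]$. The image of $gN^+\pc$ in $\Ga\ba G$ is open, is $\pc$-invariant and meets $\E_0$. By minimality it contains $\E_0$. Hence, for $x\in\hat\E_0\cap\tilde Z_0$ with $x^+\in D$, we can write
$$\ga x=gh\ell n\quad\text{with }\ga\in\Ga,\ h\in N^+,\ \ell\in\lc,\ n\in N.$$
The endpoints of $gh$ are $(\ga x^+,g^-)$, and $\ga x^+\notin F$, so $gh\in\tilde Z$. Using \eqref{Ninv}, Corollary \ref{cor.hopf} and $\Phi(g)\in Y_0$ in turn, we get
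$$\Phi(x)=\Phi(gh)\ell=\Phi(g)\ell=\Phi(g).$$
This proves the lemma for $\E_0$. Every other member of $\yg$ has the form $\E_0m$ with $m\in M$, and the lemma holds for it because $\Phi(xm)=\Phi(x)m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By subsection \ref{sub.min}, the $[P:P_\Ga]$ members of $\yg$ partition $\E$ and are permuted transitively by $M$. Both measures are $M$-invariant and carried by $\E$, so all their restrictions to these sets are non-zero. It remains to prove ergodicity. Fix $\E_0\in\yg$, and let $D$ and $y_0$ be as in Lemma \ref{lem.const}.

If $f$ is $A$-invariant, put $\mu=\tilde m_\psi^{\BMS}|_{\hat\E_0}$. Then $\Phi=y_0$ holds $\mu$-almost everywhere, by (M1) and (M2).

If $f$ is $N$-invariant, put $\mu=\tilde m_\psi^{\BR}|_{\hat\E_0}$. In this case $Z_0=\La^{(2)}$. Given $x\in\hat\E_0$ with $x^+\in D$, pick $\eta\in\La-\{x^+\}$ and $n\in N$ with $(xn)^-=\eta$. Then $xn\in\hat\E_0\cap\tilde Z_0$, so $\Phi(x)=\Phi(xn)=y_0$. By (M3), we again have $\Phi=y_0$ $\mu$-almost everywhere.

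Since $y_0$ is fixed by $\lc$, it is almost everywhere equal to a constant $t$ on the open subgroup $\lc$. So in both cases $f(x\ell)=t$ for $\mu$-almost every $x$ and almost every $\ell\in\lc$. By Fubini's theorem, there is a single $\ell\in\lc$ such that $f(x\ell)=t$ for $\mu$-almost every $x$. Right translation by $\ell$ preserves the measure class of $\mu$. Hence $f=t$ $\mu$-almost everywhere, which proves (1) and (2). \qed

\begin{remark}
The conformality of $\nu$ and $\nu'$ entered Lemmas \ref{lem.fix} and \ref{lem.const} only through (M1). These lemmas therefore hold for any two $\Ga$-quasi-invariant probability measures on $\La$ whose product, restricted to $\La^{(2)}$, is equivalent to a $\Ga$-invariant Radon measure. Proposition \ref{prop.main} holds for every $\Ga$-invariant Radon measure on $\La^{(2)}$.
\end{remark}

\end{document}
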